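\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\T{\mathcal{T}}
\def\Sp{\mathcal{S}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\KL}{KL}

\title{Spanning times and mixing times for affine random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An affine random walk on $\F_q^n$ applies a random invertible matrix and then adds a uniform vector from a fixed nonzero subspace. We show that, whatever the law of the matrix, the walk mixes in total variation within $O(\kappa^{-1}n^2\log n)$ steps, where $\kappa$ is the least probability of moving a proper subspace that contains the noise. For $\kappa=1/2$ this order is attained, so the worst case is determined up to a constant factor. Bounds through the spectral gap or the $L^2$ distance cannot do better than $n^3$. An entropy version of the proof applies to group extensions. It shows that every bounded degree Cayley graph of a metabelian group whose commutator subgroup has bounded exponent mixes in $O(D^2\log D)$ steps, where $D$ is the diameter. For these groups this improves the general bound $O(D^3)$, and comes within a logarithm of the bound $O(D^2)$ asked for by Levin and Peres.
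\end{abstract}

\maketitle

\section{Introduction}

Let $V=\F_q^n$, and fix a subspace $L$ with $0\neq L\neq V$. Let $A,A_1,A_2,\dots$ be i.i.d.\ random elements of $GL_n(\F_q)$, and let $b_1,b_2,\dots$ be i.i.d.\ uniform elements of $L$, independent of the matrices. The \emph{affine random walk} is the Markov chain on $V$ given by
\begin{equation}\label{affine}
X_t=A_tX_{t-1}+b_t .
\end{equation}
Its uniform distribution is stationary. The main case to have in mind is that $L$ is a line, so that each step refreshes one coordinate and the matrices have to carry the randomness everywhere else.

Recursions of this form have been studied since the work of Chung, Diaconis and Graham \cite{CDG}. Modulo a prime $p$, Hildebrand \cite{Hil} proved an $O(\log^2p)$ bound for random multipliers with a fixed law. For vectors there are precise results when the matrix is deterministic \cite{DG,Asci}, and for particular random matrices, such as cyclic shifts \cite{HJ,PR} and elementary row operations \cite{PS}. In this paper we determine how slow (\ref{affine}) can be when the law of $A$ is arbitrary. We then apply the same method to the question of Levin and Peres \cite[Chapter 26]{LP} of whether transitive graphs of bounded degree mix in a time of order at most the diameter squared.

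The quantities we use are linear counterparts of familiar ones for a walk on a graph:

\begin{center}
\def\arraystretch{1.4}
\begin{tabular}{|c|c|}\hline
walk on a graph & affine walk\\ \hline
set of visited vertices & subspace $U_t$\\ \hline
cover time & spanning time $\Sp$\\ \hline
edge boundary of a set & $\dim(Z+AZ)-\dim Z$\\ \hline
\end{tabular}
\end{center}

\medskip
\noindent\textbf{Definitions.}
The \emph{mixing time} $\T(\epsilon)$ of a chain is the first time at which its law, from every starting state, is within total variation distance $\epsilon$ of uniform. For $t\geq1$ put
\[
U_t=L+A_1L+A_1A_2L+\dots+A_1\cdots A_{t-1}L,
\]
and define the \emph{spanning time} by $\Sp=\min\{t:U_t=V\}$. Let
\[
\kappa=\min\{\P(AZ\neq Z): L\subseteq Z\subsetneq V\},
\]
where $Z$ runs over subspaces. If $\kappa=0$, the walk started at $0$ never leaves some proper subspace, so we always assume $\kappa>0$. When $A$ is uniform on $d$ matrices, this forces $\kappa\geq 1/d$. A finer parameter is
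\[
R=\sum_{j=1}^{\codim L}\frac{j}{\kappa_j},\qquad
\kappa_j=\min_{L\subseteq Z,\ \codim Z=j}\E\big[\dim(Z+AZ)-\dim Z\big].
\]
Since $\kappa_j\geq\kappa$, we have $2R\leq n^2/\kappa$.

\begin{theorem}\label{upperthm}
For every subspace $Z\subseteq V$ and every $t\geq1$,
\begin{equation}\label{contract}
\E\,\codim(U_t+Z)\leq\frac Rt\,\codim Z .
\end{equation}
Consequently $\P(\Sp>j\lceil 2R\rceil)\leq n2^{-j}$ for all integers $j\geq1$, and for $0<\epsilon<1$ the affine walk satisfies
\begin{equation}\label{mixupper}
\T(\epsilon)\leq\lceil 2R\rceil\,\lceil\log_2(n/\epsilon)\rceil
\leq\lceil n^2/\kappa\rceil\,\lceil\log_2(n/\epsilon)\rceil .
\end{equation}
\end{theorem}

No symmetry or laziness is assumed. The bound depends neither on $q$ nor on the group generated by the matrices, which may itself need exponentially many steps to mix. The next theorem shows that the order in $n$ is best possible, including the logarithm.

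\begin{theorem}\label{lowerthm}
For every $q$ and every odd $n\geq3$ there are a line $L$ and a symmetric law on permutation matrices with $\kappa\geq1/2$ such that, for each fixed $\epsilon\in(0,1)$, as $n\to\infty$,
\[
\T(\epsilon)\geq\Big(\frac{2}{\pi^2}-o(1)\Big)n^2\log n .
\]
\end{theorem}

We now turn to Cayley graphs. Let $G$ be a finite group and $S$ a symmetric list of $d$ generators. Repetitions are allowed, so that $S$ passes to quotients. The lazy walk on $G$ holds with probability $1/2$, and otherwise multiplies on the right by a uniform member of $S$. Write $\T(\epsilon,G)$ for its mixing time and $D$ for the diameter of the Cayley graph.

Call a normal subgroup $N$ of $G$ \emph{$\ell$-local} if it is the normal closure in $G$ of a family of subgroups $K$, each of which is normal in $N$ and consists of elements of word length at most $\ell$. We call these subgroups \emph{seeds}. For example, if $N$ is abelian of exponent $k$ and is normally generated by words of length at most $\ell_0$, then $N$ is $k\ell_0$-local, with cyclic seeds.

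\begin{theorem}\label{groupthm}
Let $N=N_0>N_1>\dots>N_r=1$, with $r\geq1$, be normal subgroups of $G$ such that $N_{i-1}/N_i$ is $\ell$-local in $G/N_i$ for each $i$. Put $n=\log_2|N|$. Then for $0<\epsilon<1/2$,
\[
\T(2\epsilon,G)\leq\T(\epsilon,G/N)
+\big\lceil d(6n^2+48\ell^2n)\big\rceil\,\big\lceil\log_2(n/\epsilon^2)\big\rceil .
\]
\end{theorem}

The extensions need not split. Write $\gamma_1(G)=G$ and $\gamma_{i+1}(G)=[\gamma_i(G),G]$.

\begin{corollary}\label{diamcor}
For all $c,d\geq1$ there is a constant $C$ with the following property. If $\gamma_{c+1}(G)$ is abelian of exponent $k$, then every Cayley graph of $G$ with degree $d$ and diameter $D\geq2$ satisfies
\[
\T(1/4,G)\leq C\,(D^2+k^2D)\log D .
\]
In particular, if $G$ is metabelian and $[G,G]$ has exponent $O(\sqrt D)$, then in bounded degree $\T(1/4,G)=O(D^2\log D)$.
\end{corollary}

On a transitive graph of bounded degree the relaxation time is $O(D^2)$ (see \cite[Chapter 13]{LP}), so the mixing time is $O(D^2\log|G|)=O(D^3)$. Diaconis and Saloff-Coste \cite{DSC} obtained $O(D^2)$ for groups of moderate growth, which include nilpotent groups of bounded class; see \cite{BT,Guo,HHS} for later developments. The groups in Corollary \ref{diamcor} can have order exponential in $D$, and we know of no earlier bound better than $O(D^3)$ that covers all of them. The corollary does not settle the question of Levin and Peres: it concerns a restricted class of groups, and it loses a factor of $\log D$.

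The difficulty behind Theorem \ref{upperthm} is already visible when $q=2$, the subspace $L$ is a coordinate axis, and $A$ shifts the coordinates cyclically by a lazy step $\pm1$. This is the lamplighter chain on a cycle, seen from the lamplighter, and $\Sp$ is the cover time of the cycle, which is of order $n^2$. On the other hand, starting from $0$,
\[
2^n\,\P(X_t=0)=\E\,2^{\codim U_t},
\]
and this exponential moment stays large for order $n^3$ steps \cite{PR}. Thus we cannot sum over characters. Nor can we treat the vertices one at a time, as is usual for cover times, because in general there is no basis that the matrices permute.

Instead we test $U_t$ against all subspaces at once. The expected codimension of $U_t+Z$ is a supermodular function of $Z$. It therefore singles out a chain of subspaces, running from the directions that are most often spanned to those that are least often spanned. A member of this chain is moved by $A$ with probability at least $\kappa$, and we show that the unspanned proportion can then rise by at most $n/(\kappa t)$ from one link of the chain to the next. The proportion starts at zero and there are at most $n$ links, so it never exceeds $n^2/(\kappa t)$.

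\section{More examples}

\noindent\textbf{Example (Permutation matrices).}
Let $A$ permute a basis $(e_x)$, and let $L$ be spanned by $e_o$. Then $e_x\in U_t$ exactly when the walk $x,\ A_1^{-1}x,\ A_2^{-1}A_1^{-1}x,\dots$ visits $o$ before time $t$. So $\Sp$ is the time needed for $n$ coupled walkers, one from each site, all to visit $o$. For the regular action of a group this is a cover time, which is $O(n^2)$ for simple random walk by \cite{KLNS}. For other actions the walkers can be nearly independent, and this is the source of the logarithm in Theorem \ref{lowerthm}.

\medskip
\noindent\textbf{Example (Dimension expanders).}
Suppose that $\kappa_j\geq\delta\min(j,n-j)$ for all $j$. Then $R\leq\delta^{-1}n(2+\log n)$, and the affine walk mixes in $O(\delta^{-1}n\log^2n)$ steps.

\medskip
\noindent\textbf{Example (Semidirect products).}
Let $G=N\rtimes F$ with $N$ abelian of bounded exponent and $S\subseteq N\cup F$. The subgroup $N$ is the normal closure of $S\cap N$, so it is $O(1)$-local. In bounded degree, Theorem \ref{groupthm} gives
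\[
\T(1/4,G)\leq\T(1/8,F)+O(D^2\log D)
\]
for every $F$ and every action. The same holds for a permutational wreath product with a fixed nonabelian lamp group and the standard generators, where the seed is a single lamp.

\section{Supermodular functions}\label{latticesec}

Let $\mathcal L$ be a finite lattice with least element $\hat0$ and greatest element $\hat1\neq\hat0$. Let $c:\mathcal L\to[0,\infty)$ be strictly decreasing, with $c(\hat1)=0$ and
\[
c(Y)+c(Z)=c(Y\vee Z)+c(Y\wedge Z).
\]
We need two cases: the subspaces of $V$ with $c(Z)=\codim Z$, and the normal subgroups of a finite group $N$ with $c(Z)=\log[N:Z]$. A function $g$ on $\mathcal L$ is \emph{supermodular} if
\[
g(Y)+g(Z)\leq g(Y\vee Z)+g(Y\wedge Z).
\]

The chain in the following lemma is the filtration of Harder and Narasimhan \cite{HN}, constructed from a polygon as in \cite{Gr}. Our use of it, bounding each change of slope by a flux through a boundary, resembles the level set arguments of Talenti \cite{Tal}.

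\begin{lemma}\label{chainlemma}
Let $g$ be supermodular with $g(\hat1)=0$. There are a chain $\hat0=Z_0<\dots<Z_m=\hat1$ and real numbers $\lambda_1<\dots<\lambda_m$ such that:
\begin{enumerate}
\item[(a)] $g(Y)\leq\lambda_mc(Y)$ for all $Y$;
\item[(b)] if $0\leq i<m$ and $Y\geq Z_i$, then
\[
g(Z_i)-g(Y)\geq\lambda_{i+1}\,[c(Z_i)-c(Y)];
\]
\item[(c)] if $0<i<m$ and $c(Y)=c(Z_i)$, then
\[
g(Z_i)-g(Y)\geq(\lambda_{i+1}-\lambda_i)\,[c(Z_i)-c(Y\vee Z_i)].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the least concave function on $[0,c(\hat0)]$ lying above all the points $(c(Y),g(Y))$. Its graph is a polygonal line. Choose $Z_0,\dots,Z_m$ representing its vertices from right to left. Since $c$ is strictly decreasing, $Z_0=\hat0$ and $Z_m=\hat1$. Let $\lambda_i$ be the slope of the edge between $Z_{i-1}$ and $Z_i$. Then $\lambda_1<\dots<\lambda_m$, and
\begin{equation}\label{support}
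g(Y)-g(Z)\leq\lambda_i\,[c(Y)-c(Z)]
\qquad\text{for all $Y$ and for }Z\in\{Z_{i-1},Z_i\}.
\end{equation}
This contains (a) and (b).

Both $Z_{i-1}$ and $Z_i$ maximize the supermodular function $g-\lambda_ic$, and hence so does $Z_{i-1}\vee Z_i$. Among the maximizers, $Z_i$ has the least value of $c$. Therefore $Z_{i-1}\vee Z_i=Z_i$, and the $Z_i$ form a chain.

For (c), write $Z=Z_i$ and $\Delta=c(Z)-c(Y\vee Z)$. Since $c(Y)=c(Z)$, we also have $c(Y\wedge Z)-c(Z)=\Delta$. Applying (\ref{support}) to the two edges at $Z$ gives
\[
g(Y\wedge Z)\leq g(Z)+\lambda_i\Delta,\qquad
g(Y\vee Z)\leq g(Z)-\lambda_{i+1}\Delta .
\]
Adding these and using supermodularity yields $g(Y)\leq g(Z)-(\lambda_{i+1}-\lambda_i)\Delta$.
\end{proof}

\section{Spanning time bounds}

\begin{proof}[Proof of Theorem \ref{upperthm}]
Fix $t\geq1$ and define
\[
g_s(Z)=\E\,\codim(U_s+Z),\qquad g=\frac1t\sum_{s=1}^tg_s .
\]
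For any subspace $U$ we have $U+(Y\cap Z)\subseteq(U+Y)\cap(U+Z)$, so $Z\mapsto\codim(U+Z)$ is supermodular. Hence $g$ is supermodular. Also $g(V)=0$, and $g(Z)=g(Z+L)$ because $L\subseteq U_s$.

We can write $U_{s+1}=L+A_1U_s'$, where $U_s'$ is a copy of $U_s$ independent of $A_1$. Thus
\[
\codim(U_{s+1}+Z)\leq\codim(U_s'+A_1^{-1}Z),
\]
and so $g_{s+1}(Z)\leq\E\,g_s(A^{-1}Z)$. Summing over $s$,
\begin{equation}\label{flux}
g(Z)-\E\,g(A^{-1}Z)\leq\frac{g_1(Z)-g_{t+1}(Z)}{t}\leq\frac{\codim Z}{t}.
\end{equation}

Apply Lemma \ref{chainlemma} to $g$, and let $a<m$ be the largest index with $L\not\subseteq Z_a$. Part (b) with $Y=Z_a+L$ shows that $\lambda_{a+1}\leq0$. Now let $a<i<m$ and put $j_i=\codim Z_i$. Then $L\subseteq Z_i$. Apply part (c) with $Y=A^{-1}Z_i$, and note that $\dim(Z_i+A^{-1}Z_i)=\dim(Z_i+AZ_i)$. Taking expectations and using (\ref{flux}), we get
\[
(\lambda_{i+1}-\lambda_i)\,\kappa_{j_i}\leq g(Z_i)-\E\,g(A^{-1}Z_i)\leq\frac{j_i}{t}.
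\]
The integers $j_i$ are distinct, so summing gives $\lambda_m\leq R/t$. The subspaces $U_s$ increase with $s$, so $g_t\leq g$, and (\ref{contract}) follows from part (a).

Next take $t=\lceil2R\rceil$. We have $U_{s+t}=U_s+A_1\cdots A_sU_t'$, where $U_t'$ is a copy of $U_t$ independent of $A_1,\dots,A_s$. Condition on these matrices and apply (\ref{contract}) with $Z=(A_1\cdots A_s)^{-1}U_s$. With $U_0=0$, this gives $\E\codim U_{s+t}\leq\frac12\E\codim U_s$ for all $s\geq0$. Therefore
\[
\P(\Sp>jt)\leq\E\codim U_{jt}\leq n2^{-j}.
\]

The last step is the argument by which the cover time bounds the mixing of a lamplighter chain \cite{HJ,PR}, in the linear form used in \cite{PS}. Unwinding (\ref{affine}),
\[
X_s=A_s\cdots A_1X_0+b_s+A_sb_{s-1}+\dots+A_s\cdots A_2b_1 .
\]
Given the matrices, $X_s$ is uniform on a coset of $L+A_sL+\dots+A_s\cdots A_2L$, and this subspace has the same law as $U_s$. Hence $\P(X_s=y)\geq q^{-n}\,\P(\Sp\leq s)$ for every $y$. The total variation distance at time $s$ is thus at most $\P(\Sp>s)$, which proves (\ref{mixupper}).
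\end{proof}

\section{A matching lower bound}

We use the eigenfunction method of Wilson \cite{Wil}.

\begin{proof}[Proof of Theorem \ref{lowerthm}]
Write $n=2m+1$ and let $L$ be spanned by $e_1$. Let $H$ be the group generated by the transpositions $(2j,2j+1)$, and $H'$ the group generated by the transpositions $(2j-1,2j)$, where $1\leq j\leq m$. Put $A=\sigma\rho\sigma'$, where $\sigma,\sigma'$ are uniform in $H$, the permutation $\rho$ is uniform in $H'$, and the three are independent. Permutations act by $Ae_x=e_{A(x)}$. Clearly $A^{-1}$ has the same law as $A$.

Let $Z$ be a proper subspace containing $e_1$. Since $H$ and $H'$ generate the symmetric group, $Z$ is not invariant under both. If $Z$ is not $H$-invariant, then given $\rho$ and $\sigma'$, at most half of the choices of $\sigma$ make $AZ=Z$. If $Z$ is $H$-invariant, then $AZ=Z$ only when $\rho Z=Z$, which has probability at most $1/2$. So $\kappa\geq1/2$.

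Start from $X_0=0$. Let $a_j=\sin(\pi j/n)$, so that $a_0=0$ and $a_{m+1}=a_m$. Define
\[
\varphi(x)=a_{\lfloor x/2\rfloor},\qquad
\eta_t(x)=\mathbf 1\{X_t(x)=0\}-\frac1q,\qquad
\Phi_t=\sum_{x=1}^n\varphi(x)\eta_t(x).
\]
Let $Y_t=(X_t(2),\dots,X_t(n))$. Then $\Phi_t$ is a function of $Y_t$, and for $t\geq1$ the coordinate $X_t(1)$ is uniform and independent of $Y_t$. Since $\varphi$ is $H$-invariant and $\varphi(1)=0$,
\[
\Phi_{t+1}=\sum_x\eta_t(x)\,\varphi(\rho\sigma'x),
\]
where $A_{t+1}=\sigma\rho\sigma'$. For $x\in\{2j,2j+1\}$ with $1\leq j\leq m$,
\[
\E\,\varphi(\rho\sigma'x)=\tfrac14(a_{j-1}+2a_j+a_{j+1})=\beta a_j,
\qquad\beta=\cos^2\frac{\pi}{2n}.
\]
Therefore $\E[\Phi_{t+1}\mid Y_t]=\beta\Phi_t$ for $t\geq1$. Moreover $\Phi_1$ is deterministic, with
\[
\Phi_1=2\Big(1-\frac1q\Big)\sum_{j=1}^ma_j\geq\sum_{j=1}^m\frac{2j}{n}\geq\frac m2 .
\]

Given $Y_t$, the variable $\Phi_{t+1}$ is a function of $n$ independent inputs, namely $X_t(1)$ and the $2m$ bits that specify $\rho$ and $\sigma'$. Changing one input changes $\Phi_{t+1}$ by at most $2\pi/n$. By the Efron--Stein inequality, $\Var(\Phi_{t+1}\mid Y_t)\leq\pi^2/n$, so
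\[
\Var\Phi_{t+1}\leq\beta^2\Var\Phi_t+\pi^2/n .
\]
As $1-\beta\geq n^{-2}$, it follows that $\Var\Phi_t\leq\pi^2n$ for all $t\geq1$.

Under the uniform distribution the same statistic has mean $0$ and variance at most $n$. By Chebyshev's inequality, the total variation distance tends to $1$ whenever $\beta^t\sqrt n\to\infty$. Since $-\log\beta\sim\pi^2/(4n^2)$, this holds for $t\leq(2/\pi^2-\delta)n^2\log n$, for any fixed $\delta>0$.
\end{proof}

\section{Mixing in group extensions}

When the extension does not split, the walk need not be conditionally uniform on a coset. We therefore replace codimension by relative entropy. Logarithms are natural unless a base is shown.

For probability measures $p,p'$ on $G$, let $\KL(p\,\|\,p')$ be the relative entropy, and let $h(p,p')=\|\sqrt p-\sqrt{p'}\|_2$ be the Hellinger distance. Both $\KL$ and $h^2$ are jointly convex, and $h^2\leq\KL$. We also need the following converse, a variant of an inequality in \cite{BM}.

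\begin{lemma}\label{hellinger}
If $p\leq e^{\Delta}p'$ pointwise, where $\Delta\geq0$, then
\[
\KL(p\,\|\,p')\leq(3+\Delta)\,h^2(p,p').
\]
\end{lemma}

\begin{proof}
With $y=\sqrt{p/p'}$ on the support of $p'$, we have $\KL(p\,\|\,p')=\sum p'\psi(y)$, where $\psi(y)=2y^2\log y-y^2+1$. For $y\leq1$, the inequality $\log y\leq y-1$ gives
\[
\psi(y)\leq(2y+1)(y-1)^2\leq3(y-1)^2 .
\]
For $y\geq1$, write $2y^2\log y=2(y-1)^2\log y+2(2y-1)\log y$, and apply the same inequality to the last term. This gives $\psi(y)\leq(3+2\log y)(y-1)^2$, and $2\log y\leq\Delta$.
\end{proof}

Let $X$ have law $\nu$ on $G$, and let $I(\nu)$ be the relative entropy of $\nu$ with respect to the uniform measure. For $x\in G$, let $\nu x$ be the law of $Xx$. For a subgroup $Z$, let $\nu^Z=|Z|^{-1}\sum_{z\in Z}\nu z$. If $\mathsf H$ denotes Shannon entropy, then
\begin{equation}\label{cosets}
I(\nu^Z)=\log[G:Z]-\mathsf H(XZ).
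\end{equation}
For $Z\leq Z'$, the measure $\nu^{Z'}$ is obtained from $\nu^Z$ by averaging over cosets of $Z'$. Hence
\begin{equation}\label{chainrule}
I(\nu^Z)-I(\nu^{Z'})=\KL(\nu^Z\,\|\,\nu^{Z'})
\qquad\text{and}\qquad\nu^Z\leq[Z':Z]\,\nu^{Z'}.
\end{equation}

From now on $\nu_t$ is the law at time $t$ of the lazy walk with an arbitrary initial law $\nu_0$, and $I_t=I(\nu_t)$. The next lemma controls the effect of a seed by the entropy lost in one step. Bounds of the type (\ref{production}) are well known for walks on groups; see \cite{EK}.

\begin{lemma}\label{seedlemma}
Let $Z$ and $K$ be normal subgroups of a subgroup $N\leq G$, with $K\not\subseteq Z$. Suppose that every element of $K$ has length at most $\ell$. Then
\[
I(\nu_t^Z)-I(\nu_t^{KZ})\leq24\,d\,\ell^2\,(I_t-I_{t+1})\,\log[KZ:Z].
\]
\end{lemma}

\begin{proof}
The measure $\nu_{t+1}$ is a mixture of translates of $\nu_t$, each of which has relative entropy $I_t$. Therefore
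\[
I_t-I_{t+1}=\frac12\KL(\nu_t\,\|\,\nu_{t+1})
+\frac1{2d}\sum_{s\in S}\KL(\nu_ts\,\|\,\nu_{t+1}).
\]
Using $h^2\leq\KL$ and the triangle inequality, we obtain for each $s\in S$
\begin{equation}\label{production}
h^2(\nu_t,\nu_ts)\leq4d\,(I_t-I_{t+1}).
\end{equation}
The distance $h$ is invariant under right translation. Hence
\[
h(\nu_t,\nu_ts_1\cdots s_j)\leq\sum_{i=1}^jh(\nu_t,\nu_ts_i),
\]
and $h^2(\nu_t,\nu_tx)\leq4d\ell^2(I_t-I_{t+1})$ for every $x\in K$. Since $\nu_t^{KZ}=(\nu_t^K)^Z$, two applications of convexity give
\[
h^2(\nu_t^Z,\nu_t^{KZ})\leq h^2(\nu_t,\nu_t^K)\leq4d\ell^2(I_t-I_{t+1}).
\]
Now apply (\ref{chainrule}) and Lemma \ref{hellinger} with $\Delta=\log[KZ:Z]$. As $\Delta\geq\log2$, we have $3+\Delta\leq6\Delta$.
\end{proof}

\begin{lemma}\label{layerlemma}
Let $N\neq1$ be an $\ell$-local normal subgroup of $G$, and let $n=\log_2|N|$. For every initial law and every integer $\tau\geq1$,
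\[
\frac1\tau\sum_{t=0}^{\tau-1}\big[I(\nu_t)-I(\nu_t^N)\big]
\leq\frac{d\,(3n^2+24\ell^2n)}{\tau}\,I_0 .
\]
\end{lemma}

\begin{proof}
On the lattice of normal subgroups of $N$, define
\[
g_t(Z)=I(\nu_t^Z)-I(\nu_t^N)=\KL(\nu_t^Z\,\|\,\nu_t^N),
\qquad g=\frac1\tau\sum_{t=0}^{\tau-1}g_t .
\]
We must bound $g(1)$. Note that $g_t(N)=0$ and $0\leq g_t\leq I_t$.

The cosets $XY$ and $XZ$ together determine $X(Y\cap Z)$, and each of them determines $XYZ$. By the submodularity of entropy,
\[
\mathsf H(XY)+\mathsf H(XZ)\geq\mathsf H(X(Y\cap Z))+\mathsf H(XYZ).
\]
Together with (\ref{cosets}) and the identity $|Y||Z|=|YZ||Y\cap Z|$, this shows that $g_t$ is supermodular. So is $g$.

Let $\xi$ be one step of the lazy walk. Conjugation by $\xi$ preserves the lattice and the function $c(Z)=\log[N:Z]$. Since $(\nu x)^Z=\nu^{xZx^{-1}}x$, the convexity of $\KL$ gives $g_{t+1}(Z)\leq\E\,g_t(\xi Z\xi^{-1})$. Summing over $t$,
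\begin{equation}\label{flux2}
g(Z)-\E\,g(\xi Z\xi^{-1})\leq\frac{g_0(Z)-g_\tau(Z)}{\tau}\leq\frac{I_0}{\tau}.
\end{equation}

Apply Lemma \ref{chainlemma} to $g$. The chain has length $m\leq n$. Let $a<m$ be the largest index such that $Z_a$ fails to contain some seed $K$; there is one because $Z_0=1$ and $N\neq1$. Part (b) with $Y=KZ_a$, combined with Lemma \ref{seedlemma} averaged over $t$, gives
\[
\lambda_{a+1}\leq\frac{24\,d\,\ell^2I_0}{\tau}.
\]

If $a<i<m$, then $Z_i$ is a proper subgroup of $N$ containing every seed. It is therefore not normal in $G$, and some $s\in S$ satisfies $sZ_is^{-1}\neq Z_i$. Apply part (c) with $Y=\xi Z_i\xi^{-1}$. The quantity $c(Z_i)-c(YZ_i)$ is always nonnegative, and it is at least $\log2$ with probability at least $1/(2d)$. Taking expectations and using (\ref{flux2}),
\[
\lambda_{i+1}-\lambda_i\leq\frac{2d\,I_0}{\tau\log2}\leq\frac{3d\,I_0}{\tau}.
\]
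Thus $\lambda_m\leq d(3n+24\ell^2)I_0/\tau$. Since $c(1)=\log|N|\leq n$, part (a) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{groupthm}]
Suppose first that $\nu_0$ projects to the uniform measure on $G/N$. Then so does every $\nu_t$, so $I(\nu_t^N)=0$ and
\[
I_t=\sum_{i=1}^r\big[I(\nu_t^{N_i})-I(\nu_t^{N_{i-1}})\big].
\]
Let $n_i=\log_2[N_{i-1}:N_i]$. Apply Lemma \ref{layerlemma} to the subgroup $N_{i-1}/N_i$ and the projected walk on $G/N_i$, whose initial relative entropy is at most $I_0$. The sequence $I_t$ is nonincreasing and $\sum_in_i=n$. Hence
\[
I_\tau\leq\frac1\tau\sum_{t<\tau}I_t
\leq\frac{d\,I_0}{\tau}\sum_{i=1}^r(3n_i^2+24\ell^2n_i)
\leq\frac{d\,(3n^2+24\ell^2n)}{\tau}\,I_0 .
\]
For $\tau=\lceil d(6n^2+48\ell^2n)\rceil$ this gives $I_\tau\leq I_0/2$, and the estimate can be iterated. We have $I_0\leq\log|N|\leq n$, so $I_{j\tau}\leq\epsilon^2$ for $j=\lceil\log_2(n/\epsilon^2)\rceil$. By Pinsker's inequality, $\nu_{j\tau}$ is within total variation distance $\epsilon$ of uniform.

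Now start the walk at any point and run it for $\T(\epsilon,G/N)$ steps. Modify its law by giving all cosets of $N$ equal mass while keeping the conditional laws on them (any conditional law may be used on a coset of mass zero). This changes the law by at most $\epsilon$ in total variation, and the preceding paragraph applies to the modified law.
\end{proof}

\begin{proof}[Proof of Corollary \ref{diamcor}]
Let $N=\gamma_{c+1}(G)$. We use the following theorem of Diaconis and Saloff-Coste \cite{DSC}: on a nilpotent group of class at most $c$, the lazy walk with a symmetric list of $d$ generators has $\T(1/8)$ at most a constant $C(c,d)$ times the square of the diameter. It gives $\T(1/8,G/N)\leq C(c,d)D^2$, so we may assume $N\neq1$.

The subgroup $N$ is the normal closure of the commutators $[s_1,\dots,s_{c+1}]$ with $s_i\in S$, and these have length at most $3\cdot2^c$. Since $N$ is abelian of exponent $k$, it is $\ell$-local with $\ell=3\cdot2^ck$. Finally $|G|\leq(d+1)^D$, so $n\leq D\log_2(d+1)$. Apply Theorem \ref{groupthm} with $r=1$ and $\epsilon=1/8$.
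\end{proof}

\section{Comments and questions}

Theorems \ref{upperthm} and \ref{lowerthm} determine the worst case for affine walks with $\kappa\geq1/2$, but the picture for Cayley graphs is incomplete.

\begin{enumerate}
\item Can the factor $\log D$ be removed from Corollary \ref{diamcor}? The logarithm in Theorem \ref{lowerthm} is produced by matrices that are far from commuting, whereas a metabelian group acts on its commutator subgroup through an abelian quotient.

\item Can the term $k^2D$ be removed? Inside a cyclic subgroup of large order, the walk may look Gaussian for a long time. Testing against subgroups does not measure the progress of such a distribution.

\item Is the mixing time $D^{2+o(1)}$ for all bounded degree Cayley graphs of solvable groups of bounded derived length? From derived length three onward, the deeper terms of the derived series need not be normally generated by short words. When $\ell$ is of order $D$, Theorem \ref{groupthm} gains nothing over the spectral bound.

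\item For dimension expanders we obtained $\E\Sp=O(n\log^2n)$. Is it true that $\E\Sp=O(n)$?
\end{enumerate}

\end{document}
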